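\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\GL}{\operatorname{GL}}
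\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\RM}{\operatorname{RM}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title[Transversal gates of stabilizer codes]{Triangular groups and the
transversal gates of stabilizer codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The transversal logical gates of an error-detecting stabilizer code form a
group inside the Clifford hierarchy, and it has been an open problem to say
which sets of gates can be transversal together. For any number of qudits of
prime dimension $p$, we prove that every group in the hierarchy which contains
the Pauli group lies in an explicit triangular group attached to an isotropic
flag, and we list the maximal such groups. We deduce that a group containing
the Pauli group is transversal on some error-detecting stabilizer code, whose
sites may hold several qudits, if and only if the normal closure of the Pauli
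group in it is a finite $p$-group. The code can be given any prescribed
distance and, after a Clifford change of basis, holds each logical qudit in a
Reed--Muller block of its own.
\end{abstract}
\maketitle

\section{Introduction}

Let $p$ be a prime, and suppose that $n$ qudits of dimension $p$ are encoded in
a stabilizer code whose physical qudits are grouped into disjoint sites. A
logical gate is \emph{transversal} if it can be implemented by a tensor product
of unitaries, one on each site. Such an implementation cannot carry an error
from one site to another, and this makes transversal gates a basic tool of
fault-tolerant computation. A typical case is that of several code blocks of
equal length, with the $j$-th site made up of the $j$-th qudit of each block.
If the code detects all errors on a single site, then its transversal gates are
not universal \cite{ZengCrossChuang, ChenEtAl, EastinKnill}. Following work of
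Bravyi and K\"onig \cite{BravyiKoenig} and of Pastawski and Yoshida
\cite{PastawskiYoshida}, Jochym-O'Connor, Kubica, and Yoder show
\cite[Corollary~6]{JKY} that they all lie in the Clifford hierarchy
$\C_1 \subset \C_2 \subset \cdots$ of \cite{GottesmanChuang}.

This leaves the problem of deciding which sets of gates actually are
transversal on some stabilizer code. Membership in the hierarchy does not
decide it, because the levels above the second are not groups. Anderson and
Jochym-O'Connor \cite{AndersonJO} ask what can be obtained by coupling blocks
of different codes. Anderson \cite{Anderson} takes up the classification of the
groups inside the hierarchy, and asks whether certain of these groups occur on
stabilizer codes or are excluded by further constraints.

We solve the problem for all $p$ and $n$, with sites allowed to hold several
qudits. Write $\PP$ for the Pauli group on $n$ qudits and $\TT$ for the group
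of scalar unitaries. By a \emph{gate group} we mean a group of unitaries
containing $\TT\PP$. The transversal gates of a stabilizer code always form a
gate group, so nothing is lost by considering only these.

The answer involves the following groups. A \emph{type} is a sequence
$\rr = (r_1, \dots, r_s)$ of positive integers with sum at most $n$, where
$s \geq 0$. Divide the qudits into $s$ control registers of sizes
$r_1, \dots, r_s$ and a target holding the remaining $t$ qudits. Label the
basis of the controls by $x = (x_1, \dots, x_s)$, with $x_i \in \F_p^{r_i}$.
Call a permutation $\pi$ of these labels \emph{triangular} if
\[
\pi(x)_i = M_i x_i + f_i(x_1, \dots, x_{i-1}) \qquad (1 \leq i \leq s)
\]
for some $M_i \in \GL_{r_i}(p)$ and arbitrary functions $f_i$. For $e \geq 2$,
the \emph{triangular group} $T_e(\rr)$ consists of the gates
\begin{equation}\label{form}
g = \sum_x \varphi(x)\, \ket{\pi(x)}\bra{x} \otimes P(x)\,C,
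\end{equation}
where $\pi$ is triangular, each $\varphi(x)$ is a $p^e$-th root of unity, each
$P(x)$ is in the Pauli group of the target, and $C$ is a Clifford gate on the
target which does not depend on $x$. (If $t = 0$, then $C$ is a scalar.) Set
$T(\rr) = \bigcup_e T_e(\rr)$.

\begin{mainthm}\label{main}
The following are equivalent for a gate group $G$.
\begin{enumerate}
\item[(a)] There is an error-detecting stabilizer code on which every element
of $G$ is transversal.
\item[(b)] $G \subseteq \C_k$ for some $k$.
\item[(c)] The normal closure of $\PP$ in $G$ is a finite $p$-group.
\item[(d)] Some Clifford conjugate of $G$ lies in a triangular group
$T_e(\rr)$.
\item[(e)] Some Clifford conjugate $G'$ of $G$ has the following property. For
every $\delta$, there are $n$ CSS codes of a common length and of distance at
least $\delta$, each encoding one qudit, such that every $g \in G'$ is
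implemented up to a phase by applying $g$ or its complex conjugate $\bar g$ on
each site of the $n$ blocks.
\end{enumerate}
\end{mainthm}

The implication from (a) to (b) is the theorem of \cite{JKY} quoted above. Its
converse is known for particular groups, notably for the Clifford group and for
diagonal gates \cite{Bombin, KubicaBeverland, WQB}. To our knowledge, Theorem
\ref{main} is the first condition which is both necessary and sufficient. It
shows that for gates acting across several blocks there are no constraints
beyond that of \cite{JKY}. For example, on three qubits the Toffoli gate is
transversal together with the gates $\operatorname{diag}(1, e^{\pi i/4})$ on
all three qubits. On another code it is transversal together with those gates
on its controls and the Hadamard gate on its target. These examples use
different codes in different blocks. We also classify what is possible on
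identical blocks which each encode one qudit; see Proposition~\ref{identical}.

The groups $T(\rr)$ have a description without coordinates. In
Section~\ref{triangular} we attach a group $T(F)$ to each flag
$F\colon 0 < W_1 < \cdots < W_s$ of isotropic subspaces of the symplectic space
$\TT\PP/\TT$, in such a way that the $T(F)$ are the Clifford conjugates of the
$T(\rr)$. We prove the following, with no assumption that the level is bounded.

\begin{mainthm}\label{maximal}
A gate group lies in the Clifford hierarchy if and only if it is contained in
$T(F)$ for some isotropic flag $F$. Distinct flags give distinct groups, and
$T(F)$ is maximal among the groups in the hierarchy unless $p = 2$, $s \geq 2$,
and $\dim W_1 = 1$. Hence the number of maximal gate groups in the hierarchy,
up to Clifford conjugacy, is $2^n$ if $p$ is odd and $2^{n-1} + 1$ if $p = 2$.
\end{mainthm}

The diagonal groups in the hierarchy were found by Cui, Gottesman, and Krishna
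\cite{CGK}. The closest earlier result is that of Anderson \cite{Anderson}, who
describes the groups of qubit gates in the hierarchy, up to a possible
exception, under the hypothesis that all their elements are generalized
semi-Clifford. That hypothesis was conjectured in \cite{ZengChenChuang} to hold
throughout the hierarchy. It is now known to hold up to the fourth level
\cite{MSD, WangZhang} and to fail at the fifth \cite{dSL}. For gate groups it
is a consequence of Theorem~\ref{maximal}. In particular, every transversal
gate of an error-detecting stabilizer code is generalized semi-Clifford.

Our method is to study the normal closure of $\PP$ and not individual gates. In
a gate group inside the hierarchy the Pauli operators are Engel elements, so a
theorem of Gruenberg \cite{Gruenberg} puts them in a normal $p$-subgroup. The
group-theoretic statement behind Theorems \ref{main} and \ref{maximal} is then
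the following.

\begin{mainthm}\label{structure}
Let $G$ be a gate group in which the normal closure of $\PP$ is a locally
finite $p$-group. Then $G \leq T(F)$ for some isotropic flag $F$.
\end{mainthm}

A normal $p$-subgroup generated by conjugates of $\PP$ is also the key to the
results on the fourth level in \cite{MSD, WangZhang}. The $p$-groups which
appear inside $T(F)$ are iterated wreath products of the kind familiar from the
radical subgroups of Alperin and Fong \cite{AlperinFong} and the $p$-stubborn
subgroups of Oliver \cite{OliverStubborn}, although we do not use those
classifications.

Section~\ref{definitions} fixes notation and collects some preliminary facts,
and Section~\ref{triangular} gives the intrinsic description of the triangular
groups. Theorems \ref{structure} and \ref{maximal} are proved in
Section~\ref{flags}. The codes are built in Section~\ref{reedmuller}, and
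Theorem~\ref{main} and its consequences follow in Section~\ref{transversal}.
The last section discusses what remains open.

\section{Definitions and preliminaries}\label{definitions}

We write $[a,b] = aba^{-1}b^{-1}$, and $\gamma_i(N)$ for the lower central
series of a group $N$, with $\gamma_1(N) = N$. A $p$-group is a group all of
whose elements have order a power of $p$.

Let $\HH = (\CC^p)^{\otimes n}$, with basis $\ket{x}$ for $x \in \F_p^n$, and
let $\omega = e^{2\pi i/p}$. The \emph{Pauli group} $\PP = \PP_n$ is generated
by the operators
\[
X^a\ket{x} = \ket{x+a}, \qquad Z^b\ket{x} = \omega^{b\cdot x}\ket{x}
\qquad (a, b \in \F_p^n),
\]
together with the scalar $i$ if $p = 2$. It is a finite $p$-group of exponent
dividing $p^2$. Elements of $\TT\PP$ are called \emph{Pauli operators}. The
quotient $V = \TT\PP/\TT$ is a space of dimension $2n$ over $\F_p$, on which
the commutator defines a symplectic form. Fix a representative $P_v \in \PP$ of
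each $v \in V$.

The $P_v$ form a basis of $\End(\HH)$, and conjugation by $\PP$ acts on them
through distinct characters. So a unitary which commutes with $\PP$ is a
scalar, and one which commutes with $\PP$ up to scalars is a Pauli operator.
For a subspace $W \leq V$, let $A(W)$ be the algebra spanned by the $P_w$ with
$w \in W$. The commutant of $A(W)$ is $A(W^\perp)$, and
$A(W) \cap A(W') = A(W \cap W')$.

\begin{definition}
Set $\C_1 = \TT\PP$, and let $\C_{k+1}$ be the set of unitaries $g$ such that
$g\PP g^{-1} \subseteq \C_k$. The \emph{Clifford hierarchy} is the union of the
$\C_k$, and $\C_2$ is the \emph{Clifford group}.
\end{definition}

We use the following standard facts. The levels are nested. Each is finite
modulo $\TT$, and is closed under multiplication by Pauli operators and under
conjugation by Clifford gates. The Clifford group normalizes $\PP$, and induces
all of $\Sp(V)$ on $V$.

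\begin{lem}\label{nilpotent}
Let $N$ be the normal closure of $\PP$ in a gate group $G$. If
$\gamma_m(N) = 1$, then $G \subseteq \C_{m-1}$.
\end{lem}
\begin{proof}
We have $m \geq 3$, as $\PP$ is nonabelian. The group $\gamma_{m-1}(N)$
commutes with $\PP$, so consists of scalars, and therefore
$\gamma_{m-2}(N) \subseteq \C_1$. Suppose $\gamma_{i+1}(N) \subseteq \C_k$. For
$h \in \gamma_i(N)$ and $P \in \PP$ we have $hPh^{-1} = [h,P]P \in \C_k$, so
$\gamma_i(N) \subseteq \C_{k+1}$. Thus $N \subseteq \C_{m-2}$. Since
$g\PP g^{-1} \leq N$ for all $g \in G$, the lemma follows.
\end{proof}

An element $a$ of a group $G$ is a \emph{left Engel element} if for each
$g \in G$, some iterated commutator $[a,[a,\dots,[a,g]\dots]]$ is trivial. (The
inverse of this word is the customary left-normed Engel word in $g^{-1}$ and
$a^{-1}$.) The next theorem is due to Baer for finite groups. For the general
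case, see \cite{Gruenberg} or \cite[Chapter~8]{Wehrfritz}.

\begin{thm}[Gruenberg]\label{gruenberg}
The left Engel elements of a group of matrices over a field form a locally
nilpotent normal subgroup.
\end{thm}

\begin{lem}\label{engel}
If a gate group $G$ lies in the Clifford hierarchy, then the normal closure of
$\PP$ in $G$ is a locally finite $p$-group.
\end{lem}
\begin{proof}
Let $P \in \PP$. If $g \in \C_k$ with $k \geq 2$, then
$[P,g] = P(gP^{-1}g^{-1}) \in \C_{k-1}$, and if $g \in \C_1$, then $[P,g]$ is a
scalar. Hence $P$ is a left Engel element of $G$. By Theorem~\ref{gruenberg},
the normal closure of $\PP$ is locally nilpotent. It is generated by elements
of $p$-power order, so it is a locally finite $p$-group.
\end{proof}

We turn to codes. Let $\mathcal{K} = \mathcal{K}_1 \otimes \cdots \otimes
\mathcal{K}_L$, where each \emph{site} $\mathcal{K}_j$ consists of one or more
qudits. Given an isometry $E\colon \HH \to \mathcal{K}$, a unitary $U$ on
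$\mathcal{K}$ \emph{implements} a gate $g$ if $UE = Eg$.

\begin{definition}
The isometry $E$ is a \emph{stabilizer code} if its image is the fixed space of
an abelian group of Pauli operators on $\mathcal{K}$, and every element of
$\PP$ is implemented by a Pauli operator on $\mathcal{K}$. It has
\emph{distance at least} $\delta$ if $E^*OE$ is a scalar for every operator $O$
supported on fewer than $\delta$ sites. It is \emph{error-detecting} if it has
distance at least $2$. A gate is \emph{transversal} if it is implemented by a
product $U_1 \otimes \cdots \otimes U_L$ of unitaries on the sites.
\end{definition}

Fix a stabilizer code. For a set $S$ of sites, let $N_S$ be the group of gates
implemented by products with $U_j = 1$ for all $j \in S$. Let $V_S$ be the
subspace of those $v \in V$ for which some scalar multiple of $P_v$ is
implemented by a Pauli operator which acts as the identity on $S$. Part (c) of
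the next lemma is the Cleaning Lemma of Bravyi and Terhal \cite{BravyiTerhal}.

\begin{lem}\label{cleaning}
Suppose the code has distance at least $\delta$, and let $S$ and $S'$ be sets
of sites.
\begin{enumerate}
\item[(a)] $N_S$ is normal in the group of transversal gates, and
$[N_S, N_{S'}] \leq N_{S \cup S'}$. If $S$ contains every site, then $N_S = 1$
and $V_S = 0$. Otherwise $N_S$ contains $\TT P_v$ for each $v \in V_S$.
\item[(b)] $N_S \subseteq A(V_S)$.
\item[(c)] If $|S| < \delta$, then $V_S = V$ and $\PP \leq N_S$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) holds because products and commutators are computed site by site, and
a phase can be absorbed into any site outside $S$. For a Pauli operator $Q$ on
$\mathcal{K}$, the operator $E^*QE$ is zero unless $Q$ commutes with the
stabilizer, and in that case $Q$ implements a Pauli operator. Expanding a
product unitary in Pauli operators which are trivial on $S$ now gives (b).

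For (c), let $M$ be the image of the stabilizer in the symplectic space of
$\mathcal{K}$, and let $Y$ be the subspace supported on $S$. The hypothesis
gives $M^\perp \cap Y \leq M$, and so $M^\perp \leq M + Y^\perp$. That is, each
Pauli operator which commutes with the stabilizer can be multiplied by an
element of the stabilizer so as to become trivial on $S$, up to a phase. Thus
$V_S = V$, and $\PP \leq N_S$ by (a).
\end{proof}

\section{Triangular gates}\label{triangular}

Here we record the basic properties of $T_e(\rr)$, and show how to recognize
its elements from their action on Pauli operators.

Let $R_e(\rr)$ be the set of gates \eqref{form} in $T_e(\rr)$ with $C = 1$ and
all $M_i = 1$.

\begin{lem}\label{basic}
The set $T_e(\rr)$ is a gate group, and $R_e(\rr)$ is a finite normal
$p$-subgroup of it which contains $\PP$. Moreover $T_e(\rr) \subseteq \C_k$ for
some $k$.
\end{lem}
\begin{proof}
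The triangular permutations form a group, and those with all $M_i = 1$ form a
normal $p$-subgroup, namely an iterated wreath product of the groups
$\F_p^{r_i}$. The operators $\varphi P$, with $\varphi^{p^e} = 1$ and
$P \in \PP_t$, form a finite $p$-group which is normalized by the Clifford
group of the target. The first statement follows by multiplying gates of the
form \eqref{form}. The second follows from Lemma~\ref{nilpotent}, since
$R_e(\rr)$ is nilpotent.
\end{proof}

An \emph{isotropic flag} is a chain $F\colon 0 = W_0 < W_1 < \cdots < W_s$ of
isotropic subspaces of $V$, where $s \geq 0$. We always put
$W_{s+1} = W_s^\perp$. In the \emph{standard flag} of type $\rr$, the space
$W_i$ is spanned by the classes of the $Z$-operators on the first $i$
registers. For this flag and $i \leq s$, the algebra $A(W_i)$ consists of the
diagonal operators whose entries depend only on $x_1, \dots, x_i$. The algebra
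$A(W_{s+1})$ consists of the block diagonal operators
$\sum_x \ket{x}\bra{x} \otimes y_x$. By Witt's theorem, every isotropic flag is
carried by some Clifford gate to exactly one standard flag.

\begin{definition}
A unitary $g$ \emph{respects} $F$ if for each $1 \leq i \leq s+1$ and each
$v \in W_i$, there is $v' \in W_i$ such that
\[
gP_vg^{-1} \in P_{v'}A(W_{i-1}).
\]
Let $T(F)$ be the set of those $g$ which respect $F$ and for which
$\langle \PP, g\PP g^{-1}\rangle$ is a $p$-group.
\end{definition}

A unitary which respects $F$ normalizes each $A(W_i)$. If $c$ is a Clifford
gate, then $cT(F)c^{-1} = T(cF)$, and $c \in T(F)$ whenever $c$ stabilizes $F$.

\begin{lem}\label{recognize}
Let $F$ be the standard flag of type $\rr$.
\begin{enumerate}
\item[(a)] A unitary respects $F$ if and only if it has the form \eqref{form},
with arbitrary phases $\varphi(x) \in \TT$.
\item[(b)] $T(F) = T(\rr)$. If $g \in T(F)$ and
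$\langle \PP, g\PP g^{-1}\rangle$ has exponent dividing $p^e$, where
$e \geq 2$, then $g \in T_e(\rr)$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose $g$ respects $F$. Then $g$ permutes the minimal projections of
$A(W_s)$, so
\[
g = \sum_x \ket{\pi(x)}\bra{x} \otimes g_x
\]
for some permutation $\pi$ and unitaries $g_x$. Conjugation by $g$ takes the
diagonal operator with entries $D(x)$ to the one with entries $D(\pi^{-1}(x))$.
Applying this to the $Z$-operators of the $i$-th register, we find that
$\pi^{-1}(x)_i$ is a linear function of $x_i$ plus a function of
$x_1, \dots, x_{i-1}$. The map induced by $\pi^{-1}$ on $(x_1, \dots, x_i)$ is
onto, hence injective, so this linear function is invertible. Thus $\pi^{-1}$
and $\pi$ are triangular.

For $Q \in \PP_t$, the condition at $i = s+1$ gives $Q' \in \PP_t$ such that
$g_xQg_x^{-1} \in \TT Q'$ for every $x$. So $C = g_0$ is a Clifford gate, and
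$g_xC^{-1}$ commutes with $\PP_t$ up to scalars. Hence
$g_x = \varphi(x)P(x)C$, where we may take $\varphi(0) = 1$ and $P(0) = 1$. The
same two computations show that every gate of this form respects $F$. This
proves (a).

By (a) and Lemma~\ref{basic}, we have $T(\rr) \subseteq T(F)$. Conversely, let
$g \in T(F)$ be written as above. For a control label $a$, the element
\[
h_a = X^{\pi(0) - \pi(a)}\, gX^ag^{-1} \in \langle \PP, g\PP g^{-1}\rangle
\]
sends $\ket{\pi(0)} \otimes \psi$ to
$\ket{\pi(0)} \otimes \varphi(a)P(a)\psi$. Choose $e \geq 2$ such that
$h_a^{p^e} = 1$ for all $a$. As $P(a)^{p^2} = 1$, it follows that
$\varphi(a)^{p^e} = 1$, and so $g \in T_e(\rr)$.
\end{proof}

In particular, the sets $T(F)$ are the Clifford conjugates of the groups
$T(\rr)$.

\section{Invariant flags}\label{flags}

Throughout the first part of this section, $G$ is a gate group in which the
normal closure $N$ of $\PP$ is a locally finite $p$-group. We build a flag for
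$G$ one term at a time.

Let $W$ be an isotropic subspace such that $G$ normalizes $A(W)$. Then $G$ also
normalizes the commutant $A(W^\perp)$. Let $B$ and $B^*$ be the unitary groups
of the algebras $A(W)$ and $A(W^\perp)$. The group $B$ is central in $B^*$, and
$G$ acts by conjugation on $B^*/B$. The cosets $P_vB$ with $v \in W^\perp$ form
a subgroup of $B^*/B$ isomorphic to $W^\perp/W$.

\begin{lem}\label{fixed}
The fixed points of $\PP$ on $B^*/B$ are the cosets $P_vB$ with
$v \in W^\perp$.
\end{lem}
\begin{proof}
These cosets are fixed, since $B$ contains the scalars. For the converse we may
assume that $W$ is the last term of a standard flag. Let
$y = \sum_x \ket{x}\bra{x} \otimes y_x$ represent a fixed coset. Conjugating by
the Pauli operators of the target shows that each $y_x$ commutes with $\PP_t$
up to scalars, and so is a Pauli operator. Conjugating by $X^a$ on the controls
shows that $y_{x+a} \in \TT y_x$. Thus $y \in (1 \otimes y_0)B$.
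\end{proof}

For $\PP \leq H \leq N$, it follows that the fixed points of $H$ on $B^*/B$ are
the cosets $P_vB$ with $v$ in some subspace $U_H$, where
$W \leq U_H \leq W^\perp$. Set $U = U_N$.

\begin{lem}\label{step}
The following hold.
\begin{enumerate}
\item[(a)] If $g \in G$ and $v \in U$, then $gP_vg^{-1} \in P_{v'}B$ for some
$v' \in U$. In particular, $G$ normalizes $A(U)$ and $A(U^\perp)$.
\item[(b)] If $W < Y \leq W^\perp$ and $G$ normalizes $A(Y)$, then
$W < U \cap Y$.
\end{enumerate}
\end{lem}
\begin{proof}
As $N$ is normal in $G$, the fixed points of $N$ are permuted by $G$. This is
(a).

For each $v \in W^\perp - U$, choose an element of $N$ which moves $P_vB$.
These elements and $\PP$ generate a finite $p$-group $H$ with $U_H = U$. The
image of $H \cap A(Y)$ in $B^*/B$ is a finite $p$-group on which $H$ acts. It
is nontrivial, because it contains $P_vB$ for every $v \in Y$. So $H$ fixes a
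nontrivial coset $yB$ with $y \in A(Y)$. This coset is $P_vB$ for some
$v \in U - W$. Then $P_v \in yB \subseteq A(Y)$, whence $v \in Y$, and (b)
holds.
\end{proof}

\begin{named}{Theorem \ref{structure}}
Let $G$ be a gate group in which the normal closure of $\PP$ is a locally
finite $p$-group. Then $G \leq T(F)$ for some isotropic flag $F$.
\end{named}
\begin{proof}
Begin with $W_0 = 0$. Suppose that $W_j$ is isotropic and that $G$ normalizes
$A(W_j)$, and form $U$ as above with $W = W_j$. If $U = W_j^\perp$, stop and
set $s = j$.

Otherwise $W_j < U^\perp \leq W_j^\perp$, and we put
\[
W_{j+1} = U \cap U^\perp.
\]
This subspace is isotropic. By Lemma~\ref{step}(a), $G$ normalizes
$A(U^\perp)$ and $A(W_{j+1})$. By Lemma~\ref{step}(b) with $Y = U^\perp$, we
have $W_j < W_{j+1}$. If $g \in G$ and $v \in W_{j+1}$, then
$gP_vg^{-1} \in P_{v'}B$ for some $v' \in U$, and in fact $v' \in W_{j+1}$
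because $gP_vg^{-1} \in A(W_{j+1})$.

The process stops since $V$ is finite, and it yields an isotropic flag $F$. We
have just checked that each $g \in G$ satisfies the conditions for respecting
$F$ at $i = 1, \dots, s$. The condition at $i = s+1$ is Lemma~\ref{step}(a)
with $U = W_s^\perp$. Finally, $\langle \PP, g\PP g^{-1}\rangle$ is a subgroup
of the $p$-group $N$. So $g \in T(F)$.
\end{proof}

To find the maximal groups, we need to know when one triangular group contains
another.

\begin{lem}\label{inclusions}
Let $F\colon 0 < W_1 < \cdots < W_s$ and $F'$ be distinct isotropic flags. Then
$T(F) \leq T(F')$ if and only if $p = 2$, $s \geq 2$, $\dim W_1 = 1$, and $F'$
is obtained from $F$ by deleting $W_1$.
\end{lem}
\begin{proof}
We may assume that $F$ is standard of type $\rr$. Suppose $T(F) \leq T(F')$.
Every Clifford gate which stabilizes $F$ then normalizes $A(W')$ for each term
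$W'$ of $F'$, and so stabilizes $W'$. The only nonzero isotropic subspaces
invariant under the parabolic subgroup of $\Sp(V)$ which stabilizes $F$ are
$W_1, \dots, W_s$. Hence $F'$ is obtained from $F$ by deleting terms. It is
again standard, with some consecutive registers merged and possibly some final
registers absorbed into the target.

Suppose $W_s$ is deleted, so that the last control qudit is part of the target
for $F'$. Consider the gate which multiplies the vector $\ket{0}$ of this qudit
by a primitive $p^3$-th root of unity and fixes its other basis vectors. It
lies in $T(F)$. It is not a Clifford gate on the target for $F'$, so it does
not lie in $T(F')$, a contradiction.

Thus $F'$ is obtained by merging registers. Let $j+1, \dots, l$ be the
registers which make up one register of $F'$, where $l \geq j+2$. Let $f$ be
the indicator function of $x_1 = \cdots = x_{l-1} = 0$. The permutation which
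adds $f$ to one coordinate of $x_l$ lies in $T(F)$, and hence in $T(F')$. So
$f$ is the sum of a linear function of $x_{j+1}, \dots, x_{l-1}$ and a function
of $x_1, \dots, x_j$. If $j \geq 1$, then taking $x_1 \neq 0$ shows that the
linear function is zero, which is absurd. So $j = 0$ and $f$ is affine. A
nonconstant affine function takes all values equally often, and $f$ takes the
value $1$ once. Therefore $p = 2$, $l = 2$, and $r_1 = 1$, so $W_1$ is the only
deleted term.

Conversely, the inclusion holds in this case, because every function of one bit
is affine.
\end{proof}

\begin{named}{Theorem \ref{maximal}}
A gate group lies in the Clifford hierarchy if and only if it is contained in
$T(F)$ for some isotropic flag $F$. Distinct flags give distinct groups, and
$T(F)$ is maximal among the groups in the hierarchy unless $p = 2$, $s \geq 2$,
and $\dim W_1 = 1$. Hence the number of maximal gate groups in the hierarchy,
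up to Clifford conjugacy, is $2^n$ if $p$ is odd and $2^{n-1} + 1$ if $p = 2$.
\end{named}
\begin{proof}
A gate group in the hierarchy lies in some $T(F)$ by Lemma~\ref{engel} and
Theorem~\ref{structure}. Each $T(F)$ lies in the hierarchy by Lemmas
\ref{basic} and \ref{recognize}. Lemma~\ref{inclusions} shows that distinct
flags give distinct groups, and that $T(F)$ fails to be maximal exactly in the
stated case. The Clifford classes of flags correspond to the $2^n$ subsets
$\{\dim W_1, \dots, \dim W_s\}$ of $\{1, \dots, n\}$. For $p = 2$, we discard
the $2^{n-1} - 1$ subsets which properly contain $\{1\}$.
\end{proof}

\section{Reed--Muller codes}\label{reedmuller}

In this section we construct a code on which all of $T_e(\rr)$ is transversal.
The blocks are quantum Reed--Muller codes. The use of a gate and its conjugate
on the two halves of a bipartite set of sites is familiar from color codes
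\cite{Bombin, KubicaBeverland}. The device of giving the target of a nonlinear
gate a larger degree than its controls goes back to the polynomial codes of
Aharonov and Ben-Or \cite{AharonovBenOr}.

Let $\Omega = \{0,1\}^m$, and put $\sgn(u) = (-1)^{u_1 + \cdots + u_m}$ for
$u \in \Omega$. For $J \subseteq \{1, \dots, m\}$, let
$u_J = \prod_{j \in J}u_j$. A function from $\Omega$ to an abelian group has
\emph{degree at most} $d$ if it has the form
$u \mapsto \sum_{|J| \leq d} u_Ja_J$. If $f$ has degree less than $m$, then
every monomial of $f$ omits some variable, and so
\begin{equation}\label{alternating}
\sum_{u \in \Omega} \sgn(u)f(u) = 0.
\end{equation}
Let $\RM(d)$ be the space of functions $\Omega \to \F_p$ of degree at most $d$.
By \eqref{alternating} and a count of dimensions, $\RM(d)$ and $\RM(m-1-d)$ are
orthogonal complements under the form
\[
\langle f, f'\rangle = \sum_{u \in \Omega} \sgn(u)f(u)f'(u).
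\]
We also use the standard fact, proved by induction on $m$, that a nonzero
element of $\RM(d)$ is nonzero at $2^{m-d}$ or more points.

Fix $e \geq 2$, and set $K = e(n(p-1)+1)$. The following lemma is a form of the
fact that every map between finite abelian $p$-groups is polynomial; compare
\cite{AichingerMoosbauer}.

\begin{lem}\label{degree}
Let $r \leq n$, and let $x\colon \Omega \to \F_p^r$ have degree at most $d$. If
$\theta$ is any function from $\F_p^r$ to $\Z/p^e$ or to $\F_p$, then
$\theta \circ x$ has degree at most $Kd$.
\end{lem}
\begin{proof}
A function to $\F_p$ lifts to $\Z/p^e$, so it suffices to treat the first case.
Let $\Lambda$ be the group ring of $\F_p^r$ over $\Z/p^e$, and write
$\tau^a \in \Lambda$ for the element corresponding to $a \in \F_p^r$. The
augmentation ideal $I$ is generated by $r$ elements whose $p$-th powers lie in
$p\Lambda$. So $I^{r(p-1)+1} \subseteq p\Lambda$, and $I^K = 0$. Write
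$x(u) = \sum_{|J| \leq d} u_Ja_J$. As each $u_J$ is $0$ or $1$,
\[
\tau^{x(u)} = \prod_{|J| \leq d}\bigl(1 + u_J(\tau^{a_J} - 1)\bigr).
\]
When this product is expanded, the terms with $K$ or more factors from $I$
vanish. Hence $u \mapsto \tau^{x(u)}$ has degree at most $Kd$. Now apply the
linear map $\Lambda \to \Z/p^e$ which sends $\tau^a$ to $\theta(a)$.
\end{proof}

Fix a type $\rr = (r_1, \dots, r_s)$ and an integer $\delta \geq 2$, and regard
the target as register $s+1$. Set
\[
d_1 = \lceil \log_2\delta\rceil, \qquad d_{i+1} = Kd_i \quad (1 \leq i \leq s),
\qquad d = d_{s+1}, \qquad m = 2d+1.
\]
The sites will be the $L = 2^m - 1$ nonzero points of $\Omega$. For
$1 \leq i \leq s+1$, define $E_i\colon \CC^p \to (\CC^p)^{\otimes L}$ by
\[
E_i\ket{a} = \kappa_i \sum_{\substack{f \in \RM(d_i)\\ f(0) = a}}\
\bigotimes_{u \neq 0}\ket{f(u)},
\]
where $\kappa_i > 0$ is a normalizing constant.

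\begin{lem}\label{distance}
Each $E_i$ is a CSS stabilizer code of distance at least $\delta$.
\end{lem}
\begin{proof}
Let $D_1$ be the linear code obtained by restricting $\RM(d_i)$ to
$\Omega - \{0\}$, and let $D_0$ be the subcode coming from the functions with
$f(0) = 0$. Restriction is injective, since $2^{m-d_i} \geq 2$. So $D_0$ has
codimension $1$ in $D_1$, and $E_i$ is the CSS code of this pair. The logical
$X$ is implemented by $X^{\otimes L}$. By \eqref{alternating}, the logical $Z$
is implemented by $\bigotimes_{u \neq 0}Z^{-\sgn(u)}$. The distance is at least
the least weight of a nonzero word in $D_1$ or in the dual of $D_0$.

A nonzero word of $D_1$ has weight at least
$2^{m-d_i} - 1 \geq 2^{d_i+1} - 1$. Let $c$ be a nonzero word in the dual of
$D_0$. The functional $f \mapsto \sum_{u \neq 0}c(u)f(u)$ on $\RM(d_i)$ is a
multiple of $f \mapsto f(0)$. So $c$ extends to a function on $\Omega$ with
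$\sum_u c(u)f(u) = 0$ for all $f \in \RM(d_i)$. Then
$\sgn \cdot\, c \in \RM(m-1-d_i)$, and the original word has weight at least
$2^{d_i+1} - 1$. Finally, $2^{d_i+1} - 1 \geq \delta$.
\end{proof}

Encode each qudit of register $i$ by $E_i$, and group the $n$ physical qudits
with the same label $u$ into one site. This gives a stabilizer code
$E\colon \HH \to \HH^{\otimes L}$. Its distance is at least $\delta$, since an
operator on fewer than $\delta$ sites is a sum of tensor products of operators
on fewer than $\delta$ qudits of each block. For a matrix $g$, let
$g^{(u)} = g$ if $\sgn(u) = -1$, and $g^{(u)} = \bar g$ if $\sgn(u) = 1$.

\begin{prop}\label{covariant}
For every $g \in T_e(\rr)$, the unitary $\bigotimes_{u \neq 0}g^{(u)}$
implements $g$ on the code $E$, up to a phase.
\end{prop}
\begin{proof}
Let $\mathcal{X}$ be the set of maps $z\colon \Omega \to \F_p^n$ whose
coordinates in register $i$ have degree at most $d_i$, for every $i$. Put
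\[
\Psi = \sum_{z \in \mathcal{X}}\ \bigotimes_{u \in \Omega}\ket{z(u)},
\qquad \hat g = \bigotimes_{u \in \Omega}g^{(u)}.
\]
With the factor $u = 0$ written first, $\Psi$ is a nonzero multiple of
$\sum_a \ket{a} \otimes E\ket{a}$. Also $\hat g = \bar g \otimes U$, where
$U = \bigotimes_{u \neq 0}g^{(u)}$. The transpose of $\bar g$ is $g^{-1}$, so
the equation $\hat g\Psi = \lambda\Psi$ is equivalent to $UE = \lambda Eg$. As
$g \mapsto \hat g$ is a homomorphism, it suffices to show that
$\hat g\Psi \in \TT\Psi$ for $g$ in a generating set.

Write the basis of $\HH$ as $\ket{x,y}$, where $y$ labels the target. The group
$T_e(\rr)$ is generated by the gates of the following three kinds:
\begin{enumerate}
\item[(i)] $\ket{x,y} \mapsto \ket{\pi(x),\, y + f(x)}$, with $\pi$ triangular
and $f$ arbitrary;
\item[(ii)] $\ket{x,y} \mapsto \exp(2\pi i\,\theta(x)/p^e)\ket{x,y}$, with
$\theta$ an arbitrary function to $\Z/p^e$;
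\item[(iii)] $1 \otimes C$, with $C$ a Clifford gate on the target.
\end{enumerate}
Indeed, each $P(x)$ in \eqref{form} is a $p^2$-th root of unity times
$X^{f(x)}Z^{f'(x)}$, and the Fourier transform of the target, which is a
Clifford gate, conjugates a controlled $X^{f'(x)}$ to a controlled
$Z^{f'(x)}$.

A gate of kind (i) is real, so $\hat g$ applies the same permutation at every
point of $\Omega$. It changes register $i$ by a linear map and adds a function
of the earlier registers, which is a constant if $i = 1$. For $i \geq 2$ and
$z \in \mathcal{X}$, the earlier registers have degree at most $d_{i-1}$. By
Lemma~\ref{degree}, the added term has degree at most $Kd_{i-1} = d_i$. So the
permutation maps the finite set $\mathcal{X}$ injectively into itself, and
$\hat g\Psi = \Psi$.

For a gate of kind (ii), $\hat g$ multiplies the term of $\Psi$ indexed by
$z = (x,y)$ by
\[
\exp\Bigl(-\frac{2\pi i}{p^e}\sum_{u \in \Omega}\sgn(u)\,\theta(x(u))\Bigr).
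\]
By Lemma~\ref{degree}, the function $\theta \circ x$ has degree at most
$d < m$. So this factor is $1$ by \eqref{alternating}.

For a gate of kind (iii), observe that $\Psi$ is the tensor product of a vector
on the controls and the vector
$\Psi' = \sum_{y \in \RM(d)^t}\bigotimes_u\ket{y(u)}$ on the targets. Let
$\Phi$ range over the faces of $\Omega$ obtained by fixing at most $d$
coordinates. The indicator functions of these faces span $\RM(d)$. For
$Q \in \PP_t$, let $Q^\Phi$ act as $Q^{(u)}$ at each $u \in \Phi$, and as the
identity elsewhere. The map $Q \mapsto Q^\Phi$ is a homomorphism. It is trivial
on scalars, because $\Phi$ has equally many points of each sign.

The operators $(X^a)^\Phi$ generate the translations by $\RM(d)^t$. The vectors
fixed by all the $(Z^b)^\Phi$ are those supported on the $t$-th power of the
orthogonal complement of $\RM(d)$, and this complement is $\RM(d)$ itself since
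$m = 2d+1$. Hence the common fixed space of all the $Q^\Phi$ is $\CC\Psi'$. But
\[
\hat C\, Q^\Phi\, \hat C^{-1} = (CQC^{-1})^\Phi,
\]
so $\hat C$ permutes the operators $Q^\Phi$ and preserves $\CC\Psi'$. This
completes the proof.
\end{proof}

\section{Transversal gates}\label{transversal}

We now have what is needed for Theorem~\ref{main}. For completeness, we first
prove the theorem of \cite{JKY} for all $p$, in a form which bounds the class
of the normal closure of $\PP$. The commutator argument is that of
\cite{BravyiKoenig, PastawskiYoshida}.

\begin{prop}\label{class}
Let $G$ be the group of transversal gates of a stabilizer code with $L$ sites
and distance at least $\delta \geq 2$, and let $N$ be the normal closure of
$\PP$ in $G$. Put $m = \lceil L/(\delta-1)\rceil$. Then $\gamma_m(N) = 1$ and
$G \subseteq \C_{m-1}$.
\end{prop}
\begin{proof}
Partition the sites into sets $S_1, \dots, S_m$, each of size less than
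$\delta$. By Lemma~\ref{cleaning}, each $N_{S_i}$ is a normal subgroup of $G$
containing $\PP$, and so contains $N$. By Lemma~\ref{cleaning}(a) and
induction, $\gamma_i(N) \leq N_{S_1 \cup \cdots \cup S_i}$ for all $i \leq m$.
Thus $\gamma_m(N) = 1$, and Lemma~\ref{nilpotent} applies.
\end{proof}

\begin{named}{Theorem \ref{main}}
Conditions \textup{(a)--(e)} of the Introduction are equivalent for every gate
group $G$. In particular, $G$ is transversal on some error-detecting stabilizer
code if and only if the normal closure of $\PP$ in $G$ is a finite $p$-group.
\end{named}
\begin{proof}
Let $N$ be the normal closure of $\PP$ in $G$. Proposition~\ref{class} shows
that (a) implies (b).

Assume (b). Then $G$ is finite modulo $\TT$, so $\PP$ has only finitely many
conjugates in $G$, and $N$ is finitely generated. By Lemma~\ref{engel}, $N$ is
a finite $p$-group. This is (c).

Assume (c). By Theorem~\ref{structure}, $G \leq T(F)$ for some flag $F$, which
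we may take to be standard after conjugating by a Clifford gate. Choose
$e \geq 2$ such that the exponent of $N$ divides $p^e$. Then
$G \leq T_e(\rr)$ by Lemma~\ref{recognize}(b), so (d) holds.

Lemma~\ref{distance} and Proposition~\ref{covariant} show that (d) implies (e).
Finally, assume (e) with $G' = cGc^{-1}$, and let $E$ be the resulting code for
$\delta = 2$. A phase can be absorbed into any one site, so $G'$ is transversal
on $E$. Then $Ec$ is an error-detecting stabilizer code on which $G$ is
transversal.
\end{proof}

Recall from \cite{ZengChenChuang} that a gate $g$ is \emph{generalized
semi-Clifford} if $gA(W)g^{-1} = A(W')$ for some Lagrangian subspaces $W$ and
$W'$. The set of such gates contains the monomial matrices and is closed under
multiplication by Clifford gates on either side. A gate of the form
\eqref{form} is a monomial matrix times $1 \otimes C$, and so Theorems
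\ref{main} and \ref{maximal} give the following.

\begin{cor}
Every element of a gate group in the Clifford hierarchy is generalized
semi-Clifford. In particular, this holds for every transversal gate of an
error-detecting stabilizer code.
\end{cor}

Up to the third level, it is not necessary to assume that the group contains
$\PP$. The two group-theoretic steps in the next proof appear in
\cite{MSD, WangZhang} for groups of the form $U\PP U^{-1}$.

\begin{cor}
Every group $H \subseteq \C_3$ is transversal on some error-detecting
stabilizer code. For $p = 2$ and $n \geq 5$, there is a group
$H \subseteq \C_4$ which is not.
\end{cor}
\begin{proof}
The normal closure $N$ of $\PP$ in $\langle H, \TT\PP\rangle$ is generated by
the groups $h\PP h^{-1}$ with $h \in H$. If $H \subseteq \C_3$, there are
finitely many of these and they consist of Clifford gates. So $\PP$ is normal
in $N$, and therefore so is each $h\PP h^{-1}$. Hence $N$ is a finite
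$p$-group, and Theorem~\ref{main} applies.

Now let $p = 2$ and $n \geq 5$. De Silva and Lautsch \cite{dSL} construct
$U \in \C_5$ which is not generalized semi-Clifford. Set
$H = U\PP U^{-1} \subseteq \C_4$, and suppose $H$ is transversal. Then $N$ is a
finite $2$-group by Theorem~\ref{main}, and hence so is $NH$. An irreducible
unitary representation of a finite $p$-group is monomial in some orthonormal
basis, so $NH$ normalizes the algebra $D$ of diagonal matrices in such a basis.
Then $\PP$ normalizes both $D$ and $U^{-1}DU$. A subspace of $\End(\HH)$
normalized by $\PP$ is spanned by Pauli operators, so these two maximal
commutative algebras have the form $A(W)$ with $W$ Lagrangian. Thus $U$ is
generalized semi-Clifford, a contradiction.
\end{proof}

We finish with the case of identical blocks. In $n$ copies of a code, the
$j$-th site is understood to be the union of the $j$-th sites of the copies.
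The group $T((n))$, with one control register and no target, consists of the
gates $\ket{x} \mapsto \lambda\varphi(x)\ket{Mx+a}$, where $\lambda \in \TT$,
$M \in \GL_n(p)$, and the $\varphi(x)$ are roots of unity of $p$-power order.
The use of logical operators of minimal support in the proof goes back to
\cite{ZengCrossChuang}.

\begin{prop}\label{identical}
Let $E$ be an error-detecting stabilizer code with one logical qudit. Then one
of the following holds.
\begin{enumerate}
\item[(a)] For every $n$, all transversal gates on $n$ copies of $E$ are
Clifford gates.
\item[(b)] After a Clifford change of basis of the logical qudit of $E$, and
for every $n$, all transversal gates on $n$ copies of $E$ lie in $T((n))$.
\end{enumerate}
Conversely, for every $n$ and $e$, each of $\C_2$ and $T_e((n))$ is transversal
on $n$ copies of a code with one logical qudit and any prescribed distance.
\end{prop}
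\begin{proof}
Write $V_S^1$ for the subspaces $V_S$ of the code $E$. For $n$ copies of $E$,
the corresponding subspace $V_S$ is the direct sum of $n$ copies of $V_S^1$.
Choose $S$ maximal subject to $V_S^1 \neq 0$, and choose a site $j \notin S$.
Let $g$ be transversal on $n$ copies, let $v \in V_S$, and put
$y = gP_vg^{-1}$. By Lemma~\ref{cleaning}, we have
$y \in N_S \subseteq A(V_S)$, and for all $P \in \PP$,
\[
[y, P] \in [N_S, N_{\{j\}}] \leq N_{S \cup \{j\}} \subseteq A(0) = \CC.
\]
So $y$ is a Pauli operator whose class lies in $V_S$.

If $\dim V_S^1 = 2$, then $V_S = V$, and (a) holds. Otherwise, choose the
logical basis so that $V_S^1$ is spanned by the class of $Z$. Then $g$ respects
the standard flag of type $(n)$. By Theorem~\ref{main}, the group
$\langle \PP, g\PP g^{-1}\rangle$ is a $p$-group, so (b) holds by
Lemma~\ref{recognize}.

For the converse, apply Proposition~\ref{covariant} to the empty type and to
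the type $(n)$. In both cases all qudits are encoded by the same code.
\end{proof}

\section{Remarks regarding smaller codes}\label{remarks}

Theorem~\ref{main} says which groups are contained in the transversal group of
some stabilizer code. It does not say which groups are equal to one. Nor does
it apply to a single block whose sites are single qubits, where there are
strong further restrictions \cite{ZengCrossChuang, AndersonJO, KohEtAl}.

We have also made no attempt to keep the codes short. For a fixed group, the
construction of Section~\ref{reedmuller} uses fewer than $2(2\delta)^{2K^s}$
sites. This is polynomial in the distance, but the exponent is large. In the
other direction, if the normal closure of $\PP$ in $G$ has nilpotence class
$c$, then Proposition~\ref{class} shows that any stabilizer code of distance
$\delta$ on which $G$ is transversal has at least $c(\delta-1)+1$ sites. We do
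not know the least number of sites in general, even for $\delta = 2$.

Finally, the necessary conditions proved here depend only on the fact that the
gates form a group in the hierarchy. So Theorem~\ref{maximal} applies equally
to any gate group whose elements are implemented by local circuits of constant
depth on a topological stabilizer code, in the setting of \cite{BravyiKoenig}.
Our codes are not geometrically local. However, the proof of
Proposition~\ref{covariant} uses little about the cube beyond the intersections
of its faces and \eqref{alternating}, and the cells of a color code behave in a
similar way \cite{Bombin, KubicaBeverland}. It therefore seems likely that each
$T_e(\rr)$ is transversal on a stack of color codes of sufficiently high
dimension, which would give a converse to the theorem of Bravyi and K\"onig. We
have not proved this.

\end{document}
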